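\documentclass{amsart}
\title[Gauss-Bonnet formulas for Kossowski and Whitney metrics]{A short proof of the Gauss-Bonnet formulas for Kossowski metrics and Whitney metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Cx}{\boldsymbol{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{abstract}
Hasegawa, Honda, Naokawa, Saji, Umehara and Yamada established three Gauss-Bonnet type formulas for positive semi-definite metrics on closed surfaces, two for Kossowski metrics and one for Whitney metrics. We obtain all three from one application of Stokes' theorem to the connection form of a vector field tangent to the singular curves. The proof needs no triangulation adapted to the singular set, no auxiliary vector bundle and no normal form of cross caps.
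\end{abstract}
\maketitle

\section{Introduction}

Let $M^2$ be an oriented $2$-manifold without boundary, carrying a smooth positive semi-definite metric $d\sigma^2=\inner{~}{~}$. In positively oriented local coordinates we write
\[
 d\sigma^2=E\,du^2+2F\,du\,dv+G\,dv^2,\qquad
 \delta:=EG-F^2,\qquad dA:=\sqrt{\delta}\,du\wedge dv.
\]
The zeros of $\delta$ are the {\it singular points}, and the non-zero vectors of length zero are the {\it null vectors}. On the regular set we have the Levi-Civita connection $\nabla$ and the Gaussian curvature $K$. Koszul's expression for $\inner{\nabla_XY}{Z}$,
\begin{multline*}
 \Gamma(X,Y,Z):=\tfrac12\bigl(X\inner{Y}{Z}+Y\inner{X}{Z}-Z\inner{X}{Y}\\
 +\inner{[X,Y]}{Z}-\inner{[X,Z]}{Y}-\inner{[Y,Z]}{X}\bigr),
\end{multline*}
makes sense everywhere and is tensorial in $Z$. The metric is {\it admissible\/} if $\Gamma(X,Y,Z)$ vanishes wherever $Z$ is null. Following \cite{HHNSUY}, an admissible metric is called
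\begin{itemize}
 \item a {\it Kossowski metric\/} if locally $\delta=\lambda^2$, where $\lambda$ is smooth and $d\lambda\ne0$ at the singular points;
 \item a {\it Whitney metric\/} if the Hessian matrix of $\delta$ is invertible at the singular points, which are then called {\it intrinsic cross caps}.
\end{itemize}
These classes are modelled on wave fronts and on cross caps in $\R^3$, respectively. For compact $M^2$, Hasegawa, Honda, Naokawa, Saji, Umehara and Yamada \cite{HHNSUY} proved the formulas
\begin{align}
 \int_{M^2}K\,dA+2\int_\Sigma\kappa_s\,d\tau&=2\pi\chi(M^2),\label{eq:A}\\
 \frac1{2\pi}\int_{M^2}K\,d\hat A&=\chi(M_+)-\chi(M_-)+\#S_+-\#S_-,\label{eq:B}\\
 \int_{M^2}K\,dA&=2\pi\chi(M^2).\label{eq:C}
\end{align}
The first two concern Kossowski metrics, and the third concerns Whitney metrics. The notation is explained in Section~\ref{sec:curve}, and the precise statement is Theorem~\ref{thm:main}.

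In \cite{HHNSUY}, the two classes are handled by unrelated arguments. For \eqref{eq:A} and \eqref{eq:B}, a coherent tangent bundle is constructed and a theorem of Saji, Umehara and Yamada \cite[Theorem B]{SUY2} is quoted. That theorem, which also allows degenerate singular points, rests on a local Gauss-Bonnet formula for triangles meeting the singular set. For \eqref{eq:C}, the $2$-jet of the metric is normalized in several steps (West type coordinates), and the asymptotics of $K$ and of geodesic curvatures are computed. Versions with boundary were later given by Domitrz and Zwierzy\'nski \cite{DZ} and by Hashibori \cite{H}. The latter reuses the argument of \cite{HHNSUY} at interior cross caps.

The purpose of this paper is to give one short proof of all three formulas. Its pattern is Chern's proof \cite{C} of the classical theorem: choose a vector field, remove small discs, and apply Stokes' theorem. The closest earlier argument in the singular setting is that of Saji, Umehara and Yamada \cite{SUY4}. They obtain the signed formula \eqref{eq:B} and its higher dimensional analogues by constructing a `characteristic vector field' and counting the zeros of its image in a vector bundle. Here we take any vector field with finitely many zeros which is non-zero and tangent along the singular curves, and we work on each side of these curves separately. This yields \eqref{eq:A} and \eqref{eq:B} together, with the $A_3$-points playing the role of corners. A cross cap is treated in the same way as a regular point. Besides Stokes' theorem and the structure equations of a Riemannian surface, the proof uses only the Poincar\'e-Hopf theorem.

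Section~\ref{sec:conn} gives a formula for the connection form which serves both classes of metrics. In Section~\ref{sec:curve} we restrict it to the singular curves, and in Section~\ref{sec:GB} we prove the three formulas. The appendix recovers the coherent tangent bundle of \cite[Theorem 3.1]{HHNSUY}, whose Euler number is the left-hand side of \eqref{eq:B}.

\section{Connection forms near singular points}\label{sec:conn}

Throughout, $d\sigma^2$ is a Kossowski metric or a Whitney metric. In the first case the singular set is a $1$-dimensional submanifold, denoted by $\Sigma$. In the second case the singular points are non-degenerate minima of $\delta$, hence isolated, and we put $\Sigma:=\emptyset$. We write $r:=\sqrt{u^2+v^2}$.

\begin{Lemma}\label{lem:coord}
Each $p\in M^2$ is the origin of positively oriented coordinates $(u,v)$ with $G\equiv1$. If $p\in\Sigma$, one can also require that $\Sigma$ is the $u$-axis and that $\{v>0\}$ is a prescribed side of $\Sigma$. In such coordinates, $F_v=0$ at every singular point.
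\end{Lemma}

\begin{proof}
If the metric were zero at $p$, the non-negative functions $E,G$ would be $O(r^2)$, and $0\le\delta\le EG=O(r^4)$. This is impossible, since in both classes the Hessian matrix of $\delta$ at a singular point is non-zero. So there is at most one null direction at $p$.

Start with coordinates having all the required properties except $G\equiv 1$. After a shear $(u,v)\mapsto(u+cv,v)$ we have $G(p)>0$, and replacing $v$ by $\int_0^v\sqrt{G(u,t)}\,dt$ gives $G\equiv1$. Both changes preserve the orientation and the sign of $v$.

At a singular point, $\partial_u-F\partial_v$ has squared length $E-F^2=0$. By admissibility,
\[
 0=\Gamma(\partial_v,\partial_v,\partial_u-F\partial_v)
  =F_v-\tfrac12G_u-\tfrac12FG_v=F_v.\qedhere
\]
\end{proof}

From now on, $(u,v)$ denotes such coordinates on a small neighborhood of $p$. If $p\in\Sigma$, let $\lambda$ be the smooth square root of $\delta$ which is positive for $v>0$. Otherwise let $\lambda:=\sqrt\delta$. Then $d\sigma^2=\lambda^2du^2+(dv+F\,du)^2$. We put
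\begin{equation}\label{eq:forms}
 \theta:=\lambda\,du+i\,(dv+F\,du),\qquad
 \omega:=-\lambda_v\,du-\frac{F_v}{\lambda}\,(dv+F\,du).
\end{equation}
On the regular set, $\theta$ maps each tangent plane isometrically onto $\Cx$, and
\begin{equation}\label{eq:str}
 d\theta=-(\lambda_v+iF_v)\,du\wedge dv=-i\omega\wedge\theta.
\end{equation}
This is the first structure equation, so $\omega$ is the Levi-Civita connection form:
\begin{equation}\label{eq:LC}
 \theta(\nabla X)=(d+i\omega)\,\theta(X),\qquad
 d\omega=-K\lambda\,du\wedge dv.
\end{equation}

\begin{Lemma}\label{lem:bound}
For a Kossowski metric, $\omega$ extends smoothly across $\Sigma$. At an intrinsic cross cap, the coefficients of $\omega$ are bounded and that of $d\omega$ is $O(1/r)$. In both cases $K\,dA$ is locally absolutely integrable.
\end{Lemma}

The smoothness of $K\lambda\,du\wedge dv$ in the first case is due to Kossowski \cite{K}; see also \cite[Section 2]{HHNSUY}, where it is derived from the smoothness of a connection form.

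\begin{proof}
Near a point of $\Sigma$, both $F_v$ and $\lambda$ are divisible by $v$, and $\lambda/v$ has no zeros. So $F_v/\lambda$ is smooth.

At an intrinsic cross cap, $\lambda\ge cr$ for some $c>0$, while $\delta_u$, $\delta_v$ and $F_v$ are $O(r)$. Hence $q:=F_v/\lambda$ is bounded. For $j,k\in\{u,v\}$ we get in turn
\[
 \lambda_j=\frac{\delta_j}{2\lambda}=O(1),\quad
 \lambda_{jk}=\frac{\delta_{jk}-2\lambda_j\lambda_k}{2\lambda}=O(1/r),\quad
 q_j=\frac{F_{vj}-q\lambda_j}{\lambda}=O(1/r).
\]
These give the estimates. The last assertion follows from \eqref{eq:LC}.
\end{proof}

Let $X$ be a vector field. At regular points where $X\neq0$, let $(e,n)$ be the positive orthonormal frame with $e=X/|X|$. The $1$-form $\omega_X:=\inner{\nabla e}{n}$ is defined without coordinates. Where $\lambda>0$ we have $\theta(n)=i\theta(e)$, so \eqref{eq:LC} gives
\begin{equation}\label{eq:X}
 \omega_X=\omega+d\arg\theta(X),\qquad d\omega_X=-K\,dA.
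\end{equation}

\section{Singular curves of Kossowski metrics}\label{sec:curve}

In this section $d\sigma^2$ is a Kossowski metric. We first recall some terminology from \cite{HHNSUY,SUY2,SUY}.

\begin{Def}
Let $\gamma(t)$ be a regular parametrization of $\Sigma$ with $\gamma(0)=p$, and let $\eta(t)$ be a null vector field along $\gamma$. The point $p$ is an {\it $A_2$-point\/} if $\det(\dot\gamma,\eta)$ is non-zero at $t=0$, and an {\it $A_3$-point\/} if this function has a simple zero there.

Near an $A_2$-point, straightening an extension of $\eta$ gives coordinates $(x,y)$ such that $\Sigma$ is the $x$-axis and $\partial_y$ is null along it. With $E,F,\lambda$ taken in any such coordinates, the {\it singular curvature\/} and the line element of $\Sigma$ are
\begin{equation}\label{eq:ks}
 \kappa_s:=\frac{2EF_{xy}-EE_{yy}-F_yE_x}{2E^{3/2}|\lambda_y|},
 \qquad d\tau:=\sqrt E\,|dx|.
\end{equation}
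\end{Def}

We return to the coordinates $(u,v)$ at $p\in\Sigma$. Since we may take $\eta=\partial_u-F\partial_v$, the $A_2$-points are the points of the $u$-axis where $F\ne0$, and the $A_3$-points are the simple zeros of $F(u,0)$. The basic observation is that {\it $\theta$ takes purely imaginary values along $\Sigma$}, because $\lambda=0$ there. (The corresponding fact is used in \cite{SUY2} to bound $\kappa_s\,d\tau$.)

\begin{Lemma}\label{lem:ks}
Let $X$ be a smooth vector field on $\{v\ge0\}$. Near each $A_2$-point at which $|X|\ne0$, the form $\omega_X$ is smooth up to the $u$-axis, and
\[
 \omega_X=\omega=\kappa_s\,d\tau
\]
as $1$-forms on this axis, directed by increasing $u$. In particular, $\kappa_s\,d\tau$ extends smoothly over the $A_3$-points.
\end{Lemma}

\begin{proof}
Since $\theta(X)\ne0$, smoothness follows from \eqref{eq:X} and Lemma~\ref{lem:bound}. Along the axis $\arg\theta(X)=\pm\pi/2$ is locally constant, which gives $\omega_X=\omega$ there.

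It therefore suffices to compute $\omega_X$ for $X=\partial_x$, where $(x,y)$ is as in \eqref{eq:ks}. In the rest of this proof $E,F,\lambda$ refer to $(x,y)$. Reversing $x$ or $y$ does not change \eqref{eq:ks}. So we may assume that $(x,y)$ is positively oriented and that $y$ and $\lambda$ are positive on $\{v>0\}$. Then $x$ increases with $u$ along $\Sigma$. For $y>0$ we have $e=\partial_x/\sqrt E$ and $n=(E\partial_y-F\partial_x)/(\lambda\sqrt E)$, and hence
\[
 \omega_X(\partial_x)=\frac{E(2F_x-E_y)-FE_x}{2E\lambda}.
\]
On the $x$-axis, $\lambda$, $F$ and $2F_x-E_y=2\Gamma(\partial_x,\partial_x,\partial_y)$ all vanish. By l'H\^opital's rule, the quotient tends to $\kappa_s\sqrt E$ as $y\to+0$.
\end{proof}

\begin{Def}\label{def:angle}
Fix a side of $\Sigma$ at an $A_3$-point $p$, and a vector field $Y$ transversal to $\Sigma$ and pointing to that side. Let $\gamma_\pm(t)$ $(t\ge0)$ be the two branches of $\Sigma$ leaving $p$. The {\it interior angle\/} of the side is
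\[
 \alpha:=\lim_{t\to+0}\bigl(\angle(\dot\gamma_+(t),Y)+\angle(\dot\gamma_-(t),Y)\bigr),
\]
where $\angle(V,W):=\arccos\bigl(\inner VW/(|V||W|)\bigr)$.
\end{Def}

This is the interior angle of \cite[Section 2]{SUY2}, the side being subdivided by an integral curve of $Y$.

\begin{Lemma}\label{lem:angle}
At an $A_3$-point, the side $\{v>0\}$ has interior angle $\pi-s\pi$, and the other side has interior angle $\pi+s\pi$, where $s:=\sgn F_u(0,0)$.
\end{Lemma}

\begin{proof}
Take $\gamma_\pm(t)=(\pm t,0)$. For small $t>0$, both numbers $\theta(\dot\gamma_\pm)=\pm iF(\pm t,0)$ are positive multiples of $si$. If $Y$ points to $\{v>0\}$, then $\theta(Y)$ is a positive multiple of $i$ on $\Sigma$ near $p$, because $F(0,0)=0$. So both angles are $0$ if $s=1$, and both are $\pi$ if $s=-1$. Replacing $Y$ by $-Y$ interchanges the two cases.
\end{proof}

A {\it co-orientation\/} of $d\sigma^2$ is a smooth $2$-form $d\hat A$ on $M^2$ which equals $\pm dA$ at each point. Given one, $M_\pm$ denotes the set of regular points where $d\hat A=\pm dA$. Since $d\lambda\ne0$ along $\Sigma$, the closure of each of $M_+$ and $M_-$ is a surface with boundary $\Sigma$. We denote by $S_\pm$ the set of $A_3$-points at which $M_\pm$ has interior angle $2\pi$.

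\section{Gauss-Bonnet formulas for the two classes of metrics}\label{sec:GB}

\begin{Thm}[{\cite[Propositions 3.2, 3.3 and Theorem 5.1]{HHNSUY}}]\label{thm:main}
Suppose that $M^2$ is compact, oriented and without boundary.
\begin{enumerate}
 \item Every Kossowski metric on $M^2$ whose singular points are $A_2$-points or $A_3$-points satisfies \eqref{eq:A}.
 \item If such a metric is co-oriented, it also satisfies \eqref{eq:B}.
 \item Every Whitney metric on $M^2$ satisfies \eqref{eq:C}.
\end{enumerate}
\end{Thm}

For metrics induced from $\R^3$, these formulas go back to Kossowski \cite{K2}, to Langevin, Levitt and Rosenberg \cite{LLR}, and to Kuiper \cite{Ku}, respectively. Our only topological tool is the following.

\begin{Fact}[Poincar\'e-Hopf, cf.\ {\cite[\S6]{M}}]\label{fact:PH}
A compact $2$-manifold $N$, with possibly empty boundary, has a smooth vector field which points outward along $\partial N$ and has finitely many zeros. The sum of the indices of these zeros is $\chi(N)$.
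\end{Fact}

Cut $M^2$ open along $\Sigma$. The result is a compact oriented surface $\tilde M$, whose boundary points are the points of $\Sigma$ together with a choice of side. Thus each $A_3$-point $p$ of $\partial\tilde M$ has a definite interior angle $\alpha(p)$. Since $\Sigma$ is a finite union of circles, $\chi(\tilde M)=\chi(M^2)$. For a Whitney metric, $\tilde M=M^2$. The theorem will follow from one identity, which has the form of the classical formula for a surface with corners.

\begin{Prop}\label{prop:key}
Let $d\sigma^2$ be any of the metrics in Theorem~\ref{thm:main}, and let $N$ be a union of components of $\tilde M$. Then
\begin{equation}\label{eq:key}
 \int_NK\,dA+\int_{\partial N}\kappa_s\,d\tau
 =2\pi\chi(N)+\sum_p\bigl(\alpha(p)-\pi\bigr),
\end{equation}
where $p$ runs over the $A_3$-points of $\partial N$.
\end{Prop}

\begin{proof}
Take a vector field as in Fact~\ref{fact:PH} and an auxiliary Riemannian metric for which it is normal to $\partial N$. Rotating it through $\pi/2$ changes neither its zeros nor their indices. We obtain a vector field $X$ with index sum $\chi(N)$, which is non-zero and positively tangent along $\partial N$.

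Let $P\subset N$ be the finite set formed by the zeros of $X$, the intrinsic cross caps and the $A_3$-points. At each $p\in P$ take the coordinates of Lemma~\ref{lem:coord}, with $N$ given by $v\ge0$ if $p\in\partial N$. For small $\epsilon>0$, remove the discs and half-discs $\{r<\epsilon\}$ from $N$ and call the rest $N_\epsilon$. Let $C_p$ be the circle or half-circle $\{r=\epsilon\}$ around $p$, run counterclockwise.

By Lemma~\ref{lem:ks}, $\omega_X$ is smooth on $N_\epsilon$ and restricts to $\kappa_s\,d\tau$ on $N_\epsilon\cap\partial N$. Stokes' theorem and \eqref{eq:X} give
\begin{equation}\label{eq:stokes}
 \int_{N_\epsilon}K\,dA+\int_{N_\epsilon\cap\partial N}\kappa_s\,d\tau
 =\sum_{p\in P}\left(\int_{C_p}\omega+\int_{C_p}d\arg\theta(X)\right).
\end{equation}
As $\epsilon\to0$, the left-hand side tends to that of \eqref{eq:key}, by Lemmas~\ref{lem:bound} and \ref{lem:ks}. Also $\int_{C_p}\omega\to0$, since $\omega$ is bounded. To evaluate the remaining integrals, write $X=a\,\partial_u+b\,\partial_v$, so that
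\[
 \theta(X)=\lambda a+i\,(b+Fa).
\]

Suppose that $p$ is an interior point, either regular or a cross cap. Since $\lambda>0$ on $C_p$, the homotopy
\[
 (1-t+t\lambda)\,a+i\,(b+tFa)\qquad(0\le t\le1)
\]
from $a+ib$ to $\theta(X)$ never vanishes on $C_p$. Hence the integral equals $2\pi\ind_pX$, where $\ind_pX=0$ if $X(p)\ne0$. These terms add up to $2\pi\chi(N)$.

Suppose that $p$ is an $A_3$-point. Then $a>0$ near $p$, so $\theta(X)$ is non-zero and has non-negative real part on $C_p$. Its argument can therefore be chosen continuously in $[-\pi/2,\pi/2]$. At the end points $(\pm\epsilon,0)$ we have $b=\lambda=0$ and $\theta(X)=iFa$. So the argument starts at $s\pi/2$ and ends at $-s\pi/2$, where $s=\sgn F_u(0,0)$. The integral is $-s\pi$, which equals $\alpha(p)-\pi$ by Lemma~\ref{lem:angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=\tilde M$. For a Whitney metric, \eqref{eq:key} is \eqref{eq:C}. For a Kossowski metric, $\partial N$ covers $\Sigma$ twice, and the two terms $\alpha-\pi$ arising from each $A_3$-point cancel by Lemma~\ref{lem:angle}. This gives \eqref{eq:A}.

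In the co-oriented case, take for $N$ the closure of $M_\pm$, which is homotopy equivalent to $M_\pm$. Then \eqref{eq:key} reads
\[
 \int_{M_\pm}K\,dA+\int_\Sigma\kappa_s\,d\tau
 =2\pi\chi(M_\pm)\pm\pi\,(\#S_+-\#S_-).
\]
The difference of these two identities is \eqref{eq:B}.
\end{proof}

\begin{Rmk}
All the lemmas are local, and the proof of Proposition~\ref{prop:key} treats both kinds of singular points at once. Hence \eqref{eq:A} also holds for an admissible metric which has intrinsic cross caps in addition to curves $\Sigma$ of $A_2$-points and $A_3$-points.
\end{Rmk}

\appendix
\section{Coherent tangent bundles}

In \cite{HHNSUY}, the left-hand side of \eqref{eq:B} is also interpreted as an Euler number. This was not needed above, but it follows quickly from \eqref{eq:forms}. A {\it coherent tangent bundle\/} consists of a rank two vector bundle $\E$ with an inner product and a metric connection $D$, and a homomorphism $\psi:TM^2\to\E$ satisfying
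\begin{equation}\label{eq:torsion}
 D_X\psi(Y)-D_Y\psi(X)=\psi([X,Y]).
\end{equation}

\begin{Thm}[{\cite[Theorem 3.1]{HHNSUY}}]
Every Kossowski metric is the pull-back by $\psi$ of the inner product of a coherent tangent bundle $\E$. A co-orientation $d\hat A$ determines an orientation of $\E$. If moreover $M^2$ is compact and oriented, the Euler number of $\E$ is $\frac1{2\pi}\int_{M^2}K\,d\hat A$.
\end{Thm}

\begin{proof}
Cover $M^2$ by charts $(U_j;u_j,v_j)$ as in Lemma~\ref{lem:coord}, with smooth forms $\theta_j,\omega_j$ given by \eqref{eq:forms}. The orientations of the charts play no role here. Either sign of $\lambda_j$ may be used, since \eqref{eq:str} and \eqref{eq:LC} hold for both.

On the regular part of $U_j\cap U_k$ we have $\theta_k=h_{kj}\theta_j$, where $h_{kj}$ takes values in the orthogonal group of $\Cx=\R^2$. The determinant of $h_{kj}$ is the ratio of $\lambda_k\,du_k\wedge dv_k$ to $\lambda_j\,du_j\wedge dv_j$. Both forms vanish exactly to first order along $\Sigma$, so the ratio extends smoothly. The second column of $h_{kj}$ is $\theta_k(\partial/\partial v_j)$, because $\theta_j(\partial/\partial v_j)=i$, and it too extends smoothly. An orthogonal matrix with second column $(c_1,c_2)$ and determinant $\rho$ has first column $\rho\,(c_2,-c_1)$. Thus $h_{kj}$ is smooth on all of $U_j\cap U_k$.

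On the regular set, the $h_{kj}$ form a cocycle and carry $d+i\omega_j$ to $d+i\omega_k$, by \eqref{eq:LC}. By continuity this holds everywhere. So the trivial bundles $U_j\times\Cx$, the connections $d+i\omega_j$ and the maps $\theta_j$ glue to give $\E$, $D$ and $\psi$. We have $|\psi|^2=d\sigma^2$, and \eqref{eq:torsion} is \eqref{eq:str}.

Given a co-orientation, choose the signs so that $\lambda_j\,du_j\wedge dv_j=d\hat A$. Then $\det h_{kj}=1$, so $\E$ is a Hermitian line bundle with curvature $\Omega=i\,d\omega_j=-iK\,d\hat A$. Its Euler form is $i\Omega/(2\pi)=K\,d\hat A/(2\pi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{C}
S.-S. Chern, {\it A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. (2) {\bf 45} (1944), 747--752.

\bibitem{DZ}
W. Domitrz and M. Zwierzy\'nski, {\it The Gauss-Bonnet theorem for coherent tangent bundles over surfaces with boundary and its applications}, J. Geom. Anal. {\bf 30} (2020), 3243--3274.

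\bibitem{HHNSUY}
M. Hasegawa, A. Honda, K. Naokawa, K. Saji, M. Umehara and K. Yamada, {\it Intrinsic properties of surfaces with singularities}, Internat. J. Math. {\bf 26} (2015), 1540008; arXiv:1409.0281.

\bibitem{H}
K. Hashibori, {\it On the boundedness of the geodesic curvature measure of a regular curve passing through a cross cap singularity}, arXiv:2308.13501.

\bibitem{K2}
M. Kossowski, {\it The Boy-Gauss-Bonnet theorems for $C^\infty$-singular surfaces with limiting tangent bundle}, Ann. Global Anal. Geom. {\bf 21} (2002), 19--29.

\bibitem{K}
M. Kossowski, {\it Realizing a singular first fundamental form as a nonimmersed surface in Euclidean $3$-space}, J. Geom. {\bf 81} (2004), 101--113.

\bibitem{Ku}
N. H. Kuiper, {\it Stable surfaces in Euclidean three space}, Math. Scand. {\bf 36} (1975), 83--96.

\bibitem{LLR}
R. Langevin, G. Levitt and H. Rosenberg, {\it Classes d'homotopie de surfaces avec rebroussements et queues d'aronde dans $\R^3$}, Canad. J. Math. {\bf 47} (1995), 544--572.

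\bibitem{M}
J. Milnor, {\it Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem{SUY2}
K. Saji, M. Umehara and K. Yamada, {\it Behavior of corank one singular points on wave fronts}, Kyushu J. Math. {\bf 62} (2008), 259--280; arXiv:0704.2810.

\bibitem{SUY}
K. Saji, M. Umehara and K. Yamada, {\it The geometry of fronts}, Ann. of Math. (2) {\bf 169} (2009), 491--529.

\bibitem{SUY4}
K. Saji, M. Umehara and K. Yamada, {\it An index formula for a bundle homomorphism of the tangent bundle into a vector bundle of the same rank, and its applications}, J. Math. Soc. Japan {\bf 69} (2017), 417--457; arXiv:1202.3854.
\end{thebibliography}

\end{document}
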